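\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}

\title{\bf A short proof of propagation of chaos and moderate interaction for geometrically enriched particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles which move in $\R^d$ and redraw their orientation, a point of a compact manifold, according to the orientations of their neighbours. Diez \cite{Diez} proved that this system is chaotic as $N\to\infty$, and that it converges to a local BGK equation if the interaction radius $\eps_N$ shrinks slowly. We give a short proof of both results. A particle and its mean-field copy are built by rejection sampling from one Poisson process, and we only estimate the probability that they have separated. Each result then follows from one linear Gronwall inequality, without transport maps or compactness, and the laws converge in total variation. We also correct two constants in the published preprint's rate. Finally, for the usual kernels, we show that the condition $N\eps_N^d\to\infty$ is enough for the local limit.
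\end{abstract}

\section{Introduction}

Kinetic equations for collective motion are meant to describe Individual Based Models (IBM) with many agents. Justifying this description amounts to showing that the agents become independent, with a common law that solves the equation. This article concerns a family of alignment models for which the justification can be made very short.

\subsection{Models for collective dynamics}

In the jump version of the Vicsek model \cite{Vicsek,DM}, an agent travels in a straight line. At the rings of a Poisson clock it picks a new direction, biased towards those of nearby agents. In the body-attitude model of \cite{DDFM}, the direction is replaced by a rotation matrix. Diez \cite{Diez} treats both situations by letting the orientation live on a compact Riemannian manifold, and obtains two main theorems. The first is propagation of chaos, at rate $N^{-1/2}$, towards a BGK equation with an interaction kernel $K$. The second is a moderate interaction limit, in the sense of \cite{Oel,JM}, in which $K$ concentrates to a Dirac mass as $N$ grows.

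\subsection{Earlier work, method and contributions}

The proof of the first theorem in \cite{Diez} adapts Sznitman's method \cite{Sznitman} and follows the \emph{distance} between an agent and its mean-field copy. It selects an optimal Monge map at every jump, derives a recursion with random coefficients along the jump times, and sums over the number of jumps. The second theorem is obtained by compactness. This takes translation, tightness and equicontinuity estimates, a Riesz--Fr\'echet--Kolmogorov theorem on manifolds and Ascoli's theorem. Couplings of mean-field jump processes are surveyed in \cite{CD}. The entropy method of \cite{LZ} applies to related models, under a second-order condition on the jump kernel and by means of a concentration inequality.

Here we follow instead the \emph{probability that the two paths differ}. The interaction acts only through the jumps, so the paths can be kept equal until a random time. Up to that time the two jump laws are evaluated at the same point, and the geometry and the regularity of $K$ play no role. A single identity (Lemma \ref{lem:sep}) gives the well-posedness of the limit equation and both theorems.

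This kind of coupling is not new. Monmarch\'e \cite{Mon} uses it, together with a count of the particles that disagree, to study the long-time behaviour of mean-field jump processes; see also \cite{CT}. Closely related couplings give mean-field limits for Hawkes processes \cite{DFH} and for topological interactions \cite{DPR}, and common Poisson measures appear already in \cite{Graham}. Our proof of Theorem \ref{thm:chaos} applies this idea to the model of \cite{Diez}. Removing the kernel by an $L^1$ comparison, as we do for Theorem \ref{thm:mod}, is also the strategy of \cite{BHP} for the BGK equation of gas dynamics, with differentiable data. What we add is that one coupling identity replaces all of the steps listed above, with no regularity of the data and no uniform bound on the regularised solutions. As a complement, Theorem \ref{thm:alg} allows algebraic interaction radii, which the estimates of \cite{Diez} do not reach. We know of no earlier such result for this model. For diffusions, the regime $N\eps_N^d\to\infty$ is treated by other methods in \cite{KP}.

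Section \ref{sec:frame} sets up the model and the coupling and states the results. Sections \ref{sec:chaos} and \ref{sec:mod} prove the two theorems of \cite{Diez}, none of whose lemmas is used. Section \ref{sec:alg} proves the complement. The Appendix explains why two constants of \cite{Diez} have to be changed. All references to \cite{Diez} are to the arXiv version.

\subsection{Notations and definitions}

We write $\|\mu-\nu\|_{TV}$ for the total mass of $|\mu-\nu|$. Thus $\|\mu-\nu\|_{TV}\le2\PP(Y\ne Y')$ whenever $Y\sim\mu$ and $Y'\sim\nu$. The Wasserstein distance $W^1(\mu,\nu)\in[0,\infty]$ is the infimum of $\E[\dist(Y,Y')]$ over such pairs. The position marginal of a measure $\mu$ is $\rho_\mu$, and $u\wedge v=\min(u,v)$.

\section{Abstract framework and main results}\label{sec:frame}

\subsection{Functional set up}

Let $\MM$ be a compact connected Riemannian manifold with diameter $D$ and normalised volume $\dd m$, isometrically embedded in the unit ball of a Euclidean space $E$. The distance on $\R^d\times\MM$ is the sum of the distances on the two factors. The velocity map $\Phi:\MM\to\R^d$ is $\lambda$-Lipschitz. The kernel $K$ is a bounded Lipschitz probability density on $\R^d$, and we put
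\[k=\|K\|_{L^\infty},\qquad \ell=\|K\|_{\mathrm{Lip}}.\]
The flux of a finite measure $\mu$ on $\R^d\times\MM$ around $x$ is
\[J_{K*\mu}(x)=\iint K(x-y)\,m\,\mu(\dd y,\dd m)\in E.\]
Its norm is at most $k$ when $\mu$ is a probability measure. The interaction law is a family $(M_J)_{J\in E}$ of probability densities on $\MM$, Borel in $(J,m)$, which satisfies the following.

\begin{assumption}\label{ass}
For each $R>0$ there are constants $\alpha(R)$ and $\theta(R)$ such that
\[\sup_\MM M_J\le\alpha(R),\qquad \|M_J-M_{J'}\|_{L^1(\MM)}\le\theta(R)|J-J'|\qquad\text{for }|J|,|J'|\le R.\]
\end{assumption}

These hypotheses follow from those of \cite{Diez}, with the same $\alpha$ and $\theta$.

\subsection{Individual Based Model and its coupling}

The agents $Z^i_t=(X^i_t,m^i_t)$, $1\le i\le N$, are initially independent with law $f_0$. Their empirical measure is $\hat\mu^N_t$. Between jumps, $m^i$ is constant and $\dot X^i=\Phi(m^i)$. Jumps occur at total rate $N$. At a jump time $t$, a uniformly chosen agent $i$ redraws its orientation with density $M_{b^i_t}$, where
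\begin{equation}\label{eq:ibm}
b^i_t=J_{K*\hat\mu^N_{t^-}}(X^i_t).
\end{equation}
We denote by $\mu^{N,n}_t$ the joint law of $n$ agents, and set $\mu^N_t=\mu^{N,1}_t$.

All our processes are built by rejection sampling \cite{LS} from the same data. For $i\geq1$, take $Z^i_0\sim f_0$ and a Poisson point process $\Pi^i$ on $(0,\infty)\times\MM\times(0,\infty)$ with intensity $\dd t\,\dd m\,\dd u$, all independent. An \emph{input} is a bounded $E$-valued process $b$, predictable for the filtration generated by these data. The \emph{$i$-th path with input $b$} starts at $Z^i_0$, moves with the velocity given by $\Phi$, and jumps by the rule
\begin{center}
\emph{at a point $(t,m,u)$ of $\Pi^i$, adopt the orientation $m$ if and only if $u\le M_{b_t}(m)$.}
\end{center}
We then say that the point is accepted. If the inputs are bounded by $R$, only the points with $u\le\alpha(R)$ matter. These arrive at rate $\alpha(R)$, so inputs given as functions of the current state determine the paths, point after point. Whatever the past, such a point is accepted with probability $1/\alpha(R)$, and given acceptance its mark $m$ has density $M_{b_t}$. Each path therefore jumps at rate one with jump law $M_{b_t}$. In particular the inputs \eqref{eq:ibm} produce the IBM.

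\begin{lemma}[Separation]\label{lem:sep}
Consider the $i$-th paths with inputs $b$ and $b'$. Let $\tau$ be the time of the first point accepted by exactly one of them. The paths coincide on $[0,\tau)$, and
\[\PP(\tau\le t)=\E\int_0^t\1_{\{s<\tau\}}\,\|M_{b_s}-M_{b'_s}\|_{L^1(\MM)}\,\dd s.\]
\end{lemma}

\begin{proof}
The first claim holds by construction. The variable $\1_{\{\tau\le t\}}$ counts the points $(s,m,u)$ of $\Pi^i$ such that $s\le t\wedge\tau$ and $u$ lies between $M_{b_s}(m)$ and $M_{b'_s}(m)$. This condition is predictable. The compensation formula \cite[Chapter VIII]{Bremaud} states that $\E\sum_{\Pi^i}H=\E\iiint H\,\dd s\,\dd m\,\dd u$ for every predictable $H\ge0$. It remains to integrate in $u$ and $m$.
\end{proof}

We call $\tau$ the \emph{separation time} of the two paths.

\subsection{Kinetic model: the BGK equations}

A \emph{field} is a bounded Borel map $B:[0,T]\times\R^d\to E$. Let $\mathsf T_t$ be the push-forward by $(x,m)\mapsto(x+t\Phi(m),m)$. The mild form of $\partial_tf+\Phi(m)\cdot\nabla_xf=\rho_fM_B-f$, for a measurable family of probability measures $(f_t)_{t\le T}$, is
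\begin{equation}\label{eq:mild}
f_t=\e^{-t}\mathsf T_tf_0+\int_0^t\e^{-(t-s)}\,\mathsf T_{t-s}\big[\rho_{f_s}(\dd x)M_{B_s(x)}(m)\,\dd m\big]\,\dd s.
\end{equation}
As in \cite{Diez}, the two BGK equations consist of \eqref{eq:mild} together with
\begin{align}
B_t(x)&=J_{K*f_t}(x),\tag{BGK-$K$}\label{bgkK}\\
B_t(x)&=\int_\MM m\,f_t(x,m)\,\dd m.\tag{BGK-$\delta$}\label{bgkd}
\end{align}
In the second case $f$ is a bounded density, of which we fix a bounded Borel version in $(t,x,m)$. A path is \emph{driven by the field $B$} if its input is $B_t$ evaluated at its own position.

\begin{lemma}\label{lem:law}
For a given field $B$, the law of a path driven by $B$ is the unique solution of \eqref{eq:mild}.
\end{lemma}

\begin{proof}
Let $f_t$ be this law and decompose according to the last jump before $t$. There is none with probability $\e^{-t}$. Jumps occur at rate one; a jump at time $s$ leaves the path with law $\rho_{f_s}(\dd x)M_{B_s(x)}(m)\dd m$, and it is the last one with probability $\e^{-(t-s)}$. This is \eqref{eq:mild}. For two solutions, $\Delta=\sup_{t\le T}\|f_t-f'_t\|_{TV}$ satisfies $\Delta\le(1-\e^{-T})\Delta$, so $\Delta=0$.
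\end{proof}

\begin{proposition}
For every probability measure $f_0$ and every $T$, \eqref{bgkK} has a unique solution.
\end{proposition}

\begin{proof}
On the fields bounded by $k$, define $(\Gamma B)_t(x)=\E[K(x-X_t)m_t]$, where $(X,m)$ is driven by $B$. By Lemma \ref{lem:law}, solutions correspond to fixed points of $\Gamma$. Use the complete metric given by $\|B\|_c=\sup_{t,x}\e^{-ct}|B_t(x)|$. By Lemma \ref{lem:sep},
\[|\Gamma B-\Gamma B'|_t(x)\le2k\,\PP(\tau\le t)\le2k\theta(k)\,c^{-1}\e^{ct}\|B-B'\|_c.\]
Hence $\Gamma$ is a contraction when $c>2k\theta(k)$.
\end{proof}

\subsection{Main results}

\begin{theorem}[Propagation of chaos]\label{thm:chaos}
Let $f_0$ be a probability measure, let $f$ solve \eqref{bgkK}, and let $t\ge0$.
\begin{enumerate}
\item If $f_0$ has a finite first moment, then $\E[W^1(\hat\mu^N_t,f_t)]\to0$ as $N\to\infty$. For arbitrary $f_0$, the same holds with $W^1$ built on the distance $1\wedge\dist$.
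\item For $1\le n\le N$,
\begin{equation}\label{eq:rate}
W^1(\mu^N_t,f_t)\le D(1+\lambda t)\frac{\e^{2k\theta(k)t}-1}{\sqrt N},\qquad
\|\mu^{N,n}_t-f_t^{\otimes n}\|_{TV}\le2n\,\frac{\e^{2k\theta(k)t}-1}{\sqrt N}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}[Comparison with Theorem 1 of \cite{Diez}]\label{rem:compare}
The estimate stated there is
\begin{equation}\label{eq:printed}
W^1(\mu^N_t,f_t)\le C\,\frac{\sqrt k\;\e^{(2\lambda+\sigma/N)t}}{\ell\sqrt N}\exp\big(t\sigma\e^{\sigma/N}\big),\qquad\sigma=2\theta(k)\ell,
\end{equation}
with $C=C(\MM,d)$. Put $L=\max(k,\ell)$. By convexity, $\e^{su}-1\le s\e^u$ for $s\in[0,1]$ and $u\geq0$. Taking $s=k/L$ in \eqref{eq:rate} gives
\[W^1(\mu^N_t,f_t)\le D\,\frac{k}{L\sqrt N}\,\e^{(\lambda+2\theta(k)L)t}.\]
This implies \eqref{eq:printed} as it stands, with $C=D$, when $k\le\min(1,\ell)$, and in particular under the normalisation $k=\ell=1$ of \cite{Diez}. For every kernel, it implies \eqref{eq:printed} with $k$ in place of $\sqrt k$ and $L$ in place of $\ell$. Both changes are needed: the Appendix shows that \eqref{eq:printed} is false in general if either is omitted. The moment condition in the first point, left implicit in \cite{Diez}, is needed as well. Without it $f_t$ has no first moment, because speeds are bounded, and $W^1(\hat\mu^N_t,f_t)=\infty$.
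\end{rem}

\begin{theorem}[Moderate interaction]\label{thm:mod}
Let $f$ solve \eqref{bgkd} on $[0,T]$, with $0\le f\le a$. Let $\mu^N_t$ be the law of an agent in the IBM with kernel $K^N=\eps_N^{-d}K(\cdot/\eps_N)$, where $\eps_N\to0$. Put $k_N=k\eps_N^{-d}$ and assume that
\begin{equation}\label{eq:slow}
N^{-1/2}\exp\big(2T\theta(k_N)k_N\big)\longrightarrow0.
\end{equation}
Then $\sup_{t\le T}\|\mu^N_t-f_t\|_{TV}\to0$.
\end{theorem}

Theorem 2 of \cite{Diez} normalises $k=1$, assumes the stronger condition
\begin{equation}\label{eq:slowD}
N^{-1/2}\exp\big(2T\theta(\eps_N^{-d})\eps_N^{-(d+1)}\big)\longrightarrow0,
\end{equation}
and concludes that $\mu^N_t\to f_t$ weakly. It is therefore contained in Theorem \ref{thm:mod}. The next result is a complement and is not used for the first two.

\begin{theorem}[Algebraic radii]\label{thm:alg}
In Theorem \ref{thm:mod}, condition \eqref{eq:slow} can be replaced by either of the following:
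\begin{enumerate}
\item[(i)] $N\eps_N^d\to\infty$, and $K^*(x)=\sup_{|y|\le1}K(x+y)$ is integrable;
\item[(ii)] $N\eps_N^{d(d+1)}\to\infty$.
\end{enumerate}
\end{theorem}

Case (i) covers compactly supported and Gaussian kernels, and only asks that the number $N\eps_N^d$ of neighbours diverge. Case (ii) shows that \eqref{eq:slowD} suffices whatever the normalisation of $K$. Indeed, unless $M_J$ is independent of $J$ (and then $\mu^N_t=f_t$), $\theta(R)$ is bounded away from zero for large $R$, so \eqref{eq:slowD} forces $\eps_N^{-(d+1)}=O(\log N)$.

\section{Propagation of chaos (proof of Theorem \ref{thm:chaos})}\label{sec:chaos}

Let $\bar Z^i=(\bar X^i,\bar m^i)$ be the $i$-th path driven by the field $J_{K*f_t}$. It depends only on $(Z^i_0,\Pi^i)$. The $\bar Z^i$ are thus independent, with law $f_t$ at time $t$ by Lemma \ref{lem:law}. Let $\bar\mu^N_t$ be the empirical measure of the first $N$ of them, and let $\tau^i$ be the separation time of $Z^i$ and $\bar Z^i$. By symmetry, $p(t)=\PP(\tau^i\le t)$ does not depend on $i$.

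\medskip
\noindent\textbf{Step 1.} \textit{Fluctuations of the flux.}
Put $\xi_j=K(\bar X^1_s-\bar X^j_s)\bar m^j_s-J_{K*f_s}(\bar X^1_s)$. Given $\bar Z^1_s$, the term $\xi_1$ is a constant of norm at most $2k$, while $\xi_2,\dots,\xi_N$ are independent and centred. Hence
\begin{equation}\label{eq:var}
\E\Big[\big|J_{K*\bar\mu^N_s}-J_{K*f_s}\big|^2(\bar X^1_s)\Big]\le\frac{4k^2+(N-1)\,\E[K(\bar X^1_s-\bar X^2_s)^2]}{N^2}\le\frac{4k^2}N.
\end{equation}

\noindent\textbf{Step 2.} \textit{Gronwall inequality.}
On $\{s<\tau^1\}$ we have $X^1_s=\bar X^1_s$. Only the separated pairs contribute to $\hat\mu^N_s-\bar\mu^N_s$, so on this event
\[\big|J_{K*\hat\mu^N_s}(X^1_s)-J_{K*f_s}(\bar X^1_s)\big|\le\frac{2k}N\sum_{j=1}^N\1_{\{\tau^j\le s\}}+\big|J_{K*\bar\mu^N_s}-J_{K*f_s}\big|(\bar X^1_s).\]
The left limits in \eqref{eq:ibm} do not affect time integrals. Lemma \ref{lem:sep}, Assumption \ref{ass} and \eqref{eq:var} therefore give
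\[p(t)\le2k\theta(k)\int_0^t\Big(p(s)+\frac1{\sqrt N}\Big)\dd s,\qquad\text{whence}\qquad p(t)\le\frac{\e^{2k\theta(k)t}-1}{\sqrt N}.\]

\noindent\textbf{Step 3.} \textit{Conclusion.}
The probability that one of $n$ given pairs has separated is at most $np(t)$, which is the total variation bound. Two orientations are at distance at most $D$, and two velocities differ by at most $\lambda D$, so
\[\dist(Z^i_t,\bar Z^i_t)\le D(1+\lambda t)\1_{\{\tau^i\le t\}}.\]
Thus $W^1(\mu^N_t,f_t)$ and $\E[W^1(\hat\mu^N_t,\bar\mu^N_t)]$ are both at most $D(1+\lambda t)p(t)$, and \eqref{eq:rate} is proved.

The first point now reduces to the law of large numbers $\E[W^1(\bar\mu^N_t,f_t)]\to0$ for independent samples. We recall the argument. If $f_0$ has a first moment, so does $f_t$. Almost surely, $\bar\mu^N_t\to f_t$ weakly \cite[Theorem 11.4.1]{Dudley} and the first moments converge, which is equivalent to $W^1(\bar\mu^N_t,f_t)\to0$ \cite[Theorem 6.9]{Villani}. This distance is bounded by the sum of the two first moments, hence is uniformly integrable. For $1\wedge\dist$ every law has a first moment. \qed

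\section{Moderate interaction (proof of Theorem \ref{thm:mod})}\label{sec:mod}

Let $B$ be the field of $f$ in \eqref{bgkd}. Then $|B_t|\le\rho_{f_t}\le a$ and $\|B_t\|_{L^1}\le1$. With $\kappa=\max(2,\theta(a+1))$, we have
\begin{equation}\label{eq:trunc}
\|M_J-M_{J'}\|_{L^1(\MM)}\le\kappa\,\big(1\wedge|J-J'|\big)\qquad\text{for }|J'|\le a\text{ and all }J\in E.
\end{equation}
This is Assumption \ref{ass} if $|J-J'|\le1$, and otherwise the left-hand side is at most $2$. Thanks to \eqref{eq:trunc}, only the limit $f$ needs to be bounded.

Let $f^N$ solve \eqref{bgkK} with kernel $K^N$, and let $B^N$ be its field. By \eqref{eq:rate} and \eqref{eq:slow}, $\sup_{t\le T}\|\mu^N_t-f^N_t\|_{TV}\to0$. To compare $f^N$ with $f$, let $q(t)$ be the probability that the paths driven by $B^N$ and $B$, built from $(Z^1_0,\Pi^1)$, have separated by time $t$. By Lemma \ref{lem:law}, $\|f^N_t-f_t\|_{TV}\le2q(t)$. Before separation both paths sit at the position of the second one, whose density is at most $a$. So Lemma \ref{lem:sep} and \eqref{eq:trunc} give
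\[q(t)\le\kappa a\int_0^t\|B^N_s-B_s\|_{L^1(\R^d)}\,\dd s.\]
Now $B^N_s-B_s=J_{K^N*(f^N_s-f_s)}+(K^N*B_s-B_s)$. Since $\int K^N=1$, the first term has $L^1$ norm at most $\|f^N_s-f_s\|_{TV}\le2q(s)$. By Gronwall's lemma,
\begin{equation}\label{eq:delta}
q(T)\le\kappa a\,\e^{2\kappa aT}\delta_N,\qquad\delta_N:=\int_0^T\|K^N*B_s-B_s\|_{L^1(\R^d)}\,\dd s.
\end{equation}
The integrand is at most $2$, and it tends to zero because $K^N$ is an approximate identity. Thus $\delta_N\to0$, and the theorem follows. \qed

\section{A direct approach for algebraic radii (proof of Theorem \ref{thm:alg})}\label{sec:alg}

We now couple the IBM with kernel $K^N$ directly to the independent paths $\bar Z^i$ driven by the field $B$ of \eqref{bgkd}. They have law $f_t$. Define $\bar\mu^N_t$, $\tau^i$ and $p$ as in Section \ref{sec:chaos}. Since $\|\mu^N_t-f_t\|_{TV}\le2p(T)$, it suffices to show that $p(T)\to0$. By Lemma \ref{lem:sep} and \eqref{eq:trunc},
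\begin{equation}\label{eq:UV}
p(t)\le\kappa\int_0^t(U_s+V_s)\,\dd s,
\end{equation}
where
\[U_s=\E\Big[1\wedge\big|J_{K^N*\hat\mu^N_s}-J_{K^N*\bar\mu^N_s}\big|(\bar X^1_s)\Big],\qquad V_s=\E\Big[\big|J_{K^N*\bar\mu^N_s}-B_s\big|(\bar X^1_s)\Big].\]

\noindent\textbf{Step 1.} \textit{The term $V_s$.}
Since $\rho_{f_s}\le a$, we have $\E[K^N(\bar X^1_s-\bar X^2_s)^2]\le ak_N$. The first inequality in \eqref{eq:var} and the identity $J_{K^N*f_s}=K^N*B_s$ give
\[\int_0^TV_s\,\dd s\le T\Big(\frac{2k_N}N+\sqrt{\frac{ak_N}N}\Big)+a\delta_N.\]
This tends to zero, because $N\eps_N^d\to\infty$ in both cases.

\medskip
\noindent\textbf{Step 2.} \textit{The term $U_s$.}
We need a bound that involves the integral of the kernel instead of its maximum. Choose $r>0$, $\eta\ge0$ and a function $H\ge0$ such that
\[K^N(x)\le H(x')+\eta\qquad\text{whenever }|x-x'|\le r,\]
as follows. In case (i), take $r=\eps_N$, $H=\eps_N^{-d}K^*(\cdot/\eps_N)$ and $\eta=0$. In case (ii), take $r=\eps_NN^{-1/(d+1)}$, $H=K^N$ and $\eta=\ell\eps_N^{-d-1}r$. In both cases $\|H\|_{L^1}$ is independent of $N$, while $\eta\to0$ and $Nr^d\to\infty$.

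Fix $s$ and set
\[\nu=\frac1N\sum_{j:\,\tau^j\le s}\big(\delta_{X^j_s}+\delta_{\bar X^j_s}\big),\qquad\psi=1\wedge(H*\nu).\]
The mass of $\nu$ is at most $2$ and has mean $2p(s)$, so $\E\int\psi\le2\|H\|_{L^1}p(s)$. For $|x-x'|\le r$,
\[1\wedge\big|J_{K^N*\hat\mu^N_s}-J_{K^N*\bar\mu^N_s}\big|(x)\le1\wedge(K^N*\nu)(x)\le\psi(x')+2\eta.\]
Let $\chi$ be the uniform density on the centred ball of radius $r$, whose volume is $v_dr^d$. Put $h=N^{-1}\sum_i\chi(\cdot-\bar X^i_s)$. By symmetry, $\bar X^1_s$ can be replaced in $U_s$ by any $\bar X^i_s$. Averaging the last inequality over $x'$ and over $i$ gives $U_s\le\E\int h\psi+2\eta$.

We have $\E h=\chi*\rho_{f_s}\le a$ and $0\le\psi\le1$, so
\[h\psi\le a\psi+|h-\E h|\,\psi\le(a+1)\psi+\tfrac14(h-\E h)^2.\]
By independence, $\E\int(h-\E h)^2\le\|\chi\|_{L^2}^2/N=(v_dNr^d)^{-1}$. Therefore
\[U_s\le2(a+1)\|H\|_{L^1}\,p(s)+\frac1{4v_dNr^d}+2\eta.\]

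\noindent\textbf{Conclusion.}
Inequality \eqref{eq:UV} becomes $p(t)\le C\int_0^tp(s)\,\dd s+o(1)$ on $[0,T]$, with $C$ independent of $N$. Gronwall's lemma gives $p(T)\to0$. \qed

\section{Conclusion}

For this model, propagation of chaos and the local limit both reduce to counting the agents that have left their mean-field copies. The argument depends on the interaction acting only through the law of the jumps. It gives no estimate uniform in time, and it does not cover normalised fluxes \cite{DM}, for which Assumption \ref{ass} fails at $J=0$.

\appendix
\section{The constants in estimate \eqref{eq:printed}}

The following example justifies Remark \ref{rem:compare}. Let $\MM$ be the unit circle of $E=\R^2$, with points $m=(m_1,m_2)$, and let $\Phi=0$. Take $K$ smooth, radial, compactly supported and equal to its maximum $k$ near the origin. Take $f_0=\rho_0(x)\,\dd x\,\dd m$, with support so small that $K(X^i-X^j)=k$ for all $i,j$. With $\gamma(u)=\max(-1,\min(u,1))$, define
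\[M_J(m)=1+\gamma\big(6(J_1+|J_2|)/k\big)\,m_1.\]
The hypotheses of \cite{Diez} hold with $\theta=6\sqrt2/k$, so $\sigma\le17\ell/k$. The solution of \eqref{bgkK} is $f_t=f_0$. In the IBM, every agent sees the flux $kw$, where $w=N^{-1}\sum_jm^j$.

By the symmetry $m_1\mapsto-m_1$, the law of $m_2$ under $M_J$ does not depend on $J$. At every time, the variables $m^j_2$ are thus independent and centred, with the same fixed law of variance $1/2$. Hence $\E w_2^2=1/(2N)$ and, by the central limit theorem, $\sqrt N\,\E|w_2|\to\pi^{-1/2}$. Put $y=\E w_1$, $v=\E w_1^2$ and $c=\gamma(6(w_1+|w_2|))$. Applying the generator gives
\[y'=-y+\tfrac12\E c,\qquad v'\le\E[w_1c]+\frac4N\le9v+\frac6N,\]
with $y(0)=0$ and $v(0)=1/(2N)$. So $v=O(1/N)$ on bounded time intervals. Since $|\gamma(u)-u|\le u^2$, it follows that $y'=2y+3\E|w_2|+O(1/N)$. The function $m_1$ is $1$-Lipschitz and has mean zero under $f_t$, so
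\[\liminf_{N\to\infty}\sqrt N\,W^1(\mu^N_t,f_t)\ge\lim_{N\to\infty}\sqrt N\,y(t)=\frac3{2\sqrt\pi}(\e^{2t}-1)\ge\frac{\e^{2t}-1}2.\]
If \eqref{eq:printed} held, we would obtain
\[\tfrac12(\e^{2t}-1)\le C\,\frac{\sqrt k}{\ell}\,\e^{17t\ell/k}\qquad\text{for all }t\ge0.\]
Spreading out $K$ by a dilation makes $\ell<k/9$. The inequality then fails for large $t$, whatever the prefactor, so $\ell$ must be changed in the exponent. Concentrating $K$ by a dilation makes $k$ arbitrarily large, with $\ell\ge k$. The choice $t=k/\ell$ then gives $\sqrt k\le C\e^{17}$, which is false for large $k$, so $\sqrt k$ must be changed too.

\end{document}
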